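\documentclass[12pt]{amsart}

\usepackage[dvipsnames]{xcolor}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage{hyperref}
\definecolor{darkblue}{rgb}{0.0,0,0.7}
\hypersetup{colorlinks=true, citecolor=darkblue, linkcolor=darkblue}
\newcommand{\defn}[1]{\emph{\color{darkblue}#1}}
\setlist[enumerate]{label=\textnormal{({\roman*})},ref={\roman*}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title{A near-linear F\'ary--Steinitz theorem in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every $k$-dimensional simplicial complex with $n$ faces lies in the boundary of a simplicial $(2k+2)$-polytope with $O(n\log^{k+1}n)$ facets. For graphs, the optimal bound is $\Theta(n\log n)$. We also show that, for each $d\ge 3$, allowing arbitrary PL $d$-spheres improves this to $o(n\log n)$ if and only if the number of such spheres is superexponential in the number of facets. This is the counting problem of Gromov.
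\end{abstract}

\maketitle

One way to straighten a planar graph, as in F\'ary's theorem \cite{fary}, is to put it on a polytope:

\begin{thm}[Steinitz, see {\cite[Lecture 4]{Zie95}}]
Every simple planar graph on $n\ge4$ vertices is contained in the graph of a simplicial $3$-polytope with $2n-4$ facets.
\end{thm}

This says three things. The graph extends to a triangulation of the sphere, the triangulation is straight and even convex, and it is about as small as the graph.

Adiprasito and Pat\'akov\'a \cite{AP24} carried the first of these to all dimensions: a complex that is PL embeddable in a PL manifold is a subcomplex of one of its triangulations. Their argument gives neither straightness nor a bound on the size. For $k$-complexes in dimension at most $2k$, straightness can indeed fail \cite{BS92}. In dimension $2k+1$ it is available, since the cyclic $(2k+2)$-polytope contains every $k$-complex on its vertices. But then the size is lost: on $n$ vertices, that polytope has of the order of $n^{k+1}$ facets, however sparse the complex may be.

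We show that one can have all three, up to logarithms. Throughout, complexes are finite, graphs are simple, the \defn{size} of a complex is its number of nonempty faces, and logarithms are binary. Unless stated otherwise, constants depend only on the dimension.

\begin{thm}[Near-linear F\'ary--Steinitz theorem]\label{t:main}
Every simplicial complex $X$ of dimension at most $k$ and size $n\ge2$ is an induced subcomplex of the boundary of a simplicial $(2k+2)$-polytope with $O(n\log^{k+1}n)$ facets.
\end{thm}

Bipyramids give the same in every higher dimension. A Schlegel diagram then gives a linear triangulation of the $d$-simplex that contains $X$ and has $O(n\log^{k+1}n)$ facets, for any $d\ge 2k+1$. It can be inserted into a facet of any triangulated $d$-manifold.

\begin{ex}
Let $X$ be a triangulated surface, of any genus, with $n$ vertices of bounded degree. The cyclic $6$-polytope on these vertices has $\Theta(n^3)$ facets, while Theorem~\ref{t:main} needs $O(n\log^3n)$. For general complexes the dimension $2k+2$ cannot be lowered: by the van Kampen--Flores theorem, the $k$-skeleton of the $(2k+2)$-simplex does not embed in $S^{2k}$.
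\end{ex}

Are the logarithms necessary? One of them is, and for graphs it is the only one.

\begin{thm}\label{t:graphs}
Every graph of size $n\ge 2$ is an induced subcomplex of the boundary of a simplicial $4$-polytope with $O(n\log n)$ facets. Conversely, for each fixed $d\ge4$ there are graphs of size at most $n$ and maximum degree $3$ such that every simplicial $d$-polytope containing them has $\Omega(n\log n)$ facets.
\end{thm}

Could we save by giving up convexity? Let $F_d(n)$ be the least $N$ such that every graph of size at most $n$ is a subcomplex of a PL $d$-sphere with at most $N$ facets. Let $t_d(N)$ be the number of combinatorial types of PL $d$-spheres with at most $N$ facets. Whether $t_d$ is exponentially bounded for $d\ge3$ is a well-known problem from quantum gravity, also posed by Gromov \cite{DJ95,Gro00,BZ11}. The two questions turn out to be the same. Write $h_d(N)$ for the least $h\ge1$ such that $t_d(M)\le 2^{hM}$ for all $M\le N$.

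\begin{thm}\label{t:gromov}
For every $d\ge3$ there are $c,C>0$ such that, for all large $n$,
\[
c\,\frac{n\log n}{h_d(n^2)}\ \le\ F_d(n)\ \le\ C\,\frac{n\log n}{h_d(\sqrt n)}.
\]
Hence $F_d(n)=\Theta(n\log n)$ if $t_d$ is exponentially bounded, and $F_d(n)=o(n\log n)$ if it is not.
\end{thm}

The point is the second inequality: \emph{any} superexponential family of spheres makes \emph{every} graph cheaper. To prove the exponential bound, it would thus be enough to find one sequence of graphs that need $\Omega(n\log n)$ facets. We do not decide Gromov's problem, and for $k\ge2$ we do not know the right power of the logarithm in Theorem~\ref{t:main}.

We know of no earlier general bound in Theorem~\ref{t:main} better than the one from cyclic polytopes. Its closest relatives are topological, and do not involve convexity: Berdnikov's parsimonious cones \cite{Ber22} and the decongestion lemma of Freedman and Hastings \cite{FH21} fill in cycles sparsely, with polylogarithmic overhead. On the convex side, Loiskekoski and Ziegler \cite{LZ17} built simple $4$-polytopes without small separators. Other reformulations of Gromov's problem for $d=3$, as counting problems, are in \cite{CEY14,DP26}. Among our tools, the count in Lemma~\ref{lem:few} is the one behind range trees \cite{Ben79}, Lemma~\ref{lem:arc} is a form of pseudo-stacking \cite{PW06}, and the lower bounds are counting arguments in the spirit of \cite{STT92}.

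We use standard facts on polytopes \cite{Zie95} and PL topology \cite{RS72}, and two further results. The first applies to simplicial polytopes because their boundaries are shellable.

\begin{lemma}[Benedetti--Ziegler \cite{BZ11}]\label{lem:BZ}
For fixed $d$, there are at most $2^{O(N)}$ combinatorial types of shellable simplicial $d$-spheres with at most $N$ facets.
\end{lemma}

The second was conjectured by Liebeck, Nikolov and Shalev. We need it only for Theorem~\ref{t:gromov}, and only for alternating groups.

\begin{lemma}[Gill--Lifshitz--Pyber--Szab\'o \cite{GLPS24}, Lifshitz \cite{Lif24}]\label{lem:LNS}
There is an absolute constant $C$ with the following property. If $A$ is a subset of a nonabelian finite simple group $\Gamma$ and $|A|\ge2$, then $\Gamma$ is a product of at most $C\log|\Gamma|/\log|A|$ conjugates of $A$.
\end{lemma}

\section{The proofs}

\subsection{Polynomials on a tree.}
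We prove Theorem~\ref{t:main} in the polar picture. The polar of a cyclic polytope consists of polynomials that are nonnegative on a finite set. We will cut away those whose roots do not resemble a face of $X$. For this, we need linear functionals that locate roots.

Put $m=k+1$, $D=2m$ and $L=\lceil\log n\rceil$. Identify the vertices of $X$ with distinct leaves of the complete binary tree of depth $L$. For a small $\varepsilon>0$, let
\[
\delta_0=1,\qquad \delta_1=\varepsilon,\qquad \delta_{\ell+1}=\delta_\ell^{8D}\quad(\ell\ge1).
\]
We regard a node $I$ of level $\ell$ as a closed interval of length $\delta_\ell$ with center $c_I$, as follows. The top node is $[0,1]$. Given $I$, let $T_I$ consist of $D+1$ equally spaced points of $I$, including its endpoints; note that $c_I\in T_I$. The two children of $I$ are centered at the midpoints of the first and the last gap of $T_I$. Put $T=\bigcup_I T_I$ and $\|p\|_I=\sum_{t\in T_I}p(t)$. Then
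\[
P=\bigl\{p\in\mathbb R[t]:\ \deg p\le D,\ \ p\ge0\text{ on }T,\ \ \|p\|_{[0,1]}=1\bigr\}
\]
is a $D$-dimensional polytope.

For $I$ of level $\ell\ge1$, let $B_I\subset B_I^+$ be the closed discs in $\mathbb C$ around $c_I$ of radii $\delta_\ell$ and $\delta_\ell^{1/(4D)}$. The larger radius is $o(\delta_{\ell-1})$ as $\varepsilon\to0$. So, for small $\varepsilon$, the discs $B_I^+$ of one level are pairwise disjoint, and $B_I^+\cap\mathbb R$ lies in the interior of a gap of $T_J$, where $J$ is the parent of $I$. In particular $B_I^+\subset B_J$ if $\ell\ge2$. For $1\le j\le m$, consider the linear functional
\[
\varphi_{I,j}(p)=\delta_\ell^{\,1/2-2j}\,\|p\|_I ,
\]
which is nonnegative on $P$. Roots are always complex and counted with multiplicity.

\begin{lemma}\label{lem:roots}
Let $0<\tau<1$. If $\varepsilon$ is small enough, the following hold for all $p\in P$ and all $I$ and $j$ as above.
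\begin{enumerate}
\item If $\varphi_{I,j}(p)\le2$, then $p$ has at least $2j$ roots in $B_I^+$.
\item If $p$ has at least $2j$ roots in $B_I$, then $\varphi_{I,j}(p)\le\tau$.
\item If $\varphi_{I,j}(p)\le 2$, then $\varphi_{I,i}(p)\le\tau$ for $i<j$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $p\ge0$ on $T_I$, the number $\|p\|_I$ is a fixed norm of the polynomial $s\mapsto p(c_I+\delta_\ell s)$. Up to factors depending only on $D$, it therefore equals the Mahler measure $|a|\prod_z\max(\delta_\ell,|z-c_I|)$ of that polynomial. Here $a$ is the leading coefficient of $p$, and $z$ runs over the roots of $p$. Dividing by the corresponding expression for $\|p\|_{[0,1]}=1$, we get
\[
\|p\|_I\ \asymp\ \prod_z\min\bigl(1,\max(\delta_\ell,|z-c_I|)\bigr).
\]
With at most $2j-1$ roots in $B_I^+$, the product is at least $\delta_\ell^{2j-1+1/4}$, so $\varphi_{I,j}(p)=\Omega(\delta_\ell^{-1/4})$. With at least $2j$ roots in $B_I$, it is at most $\delta_\ell^{2j}$, so $\varphi_{I,j}(p)=O(\delta_\ell^{1/2})$. Finally, $\varphi_{I,j-1}=\delta_\ell^2\varphi_{I,j}$.
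\end{proof}

A \defn{configuration} is a multiset $\mu$ of at most $m$ nodes of positive level. We write $\mu[I]$ for the number of its elements that are equal to or descend from $I$. For instance, every face of $X$ is a configuration.

A polynomial $p\in P$ determines a configuration too. For $I$ of positive level, let $j_I$ be the largest $j$ with $\varphi_{I,j}(p)\le2$, or $0$ if there is none. If $I$ has children $I'$ and $I''$, then $p$ has at least $2(j_{I'}+j_{I''})$ roots in $B_I$ by (i). By (ii), $\varphi_{I,j}(p)\le\tau$ for all $j\le j_{I'}+j_{I''}$, and so $j_I\ge j_{I'}+j_{I''}$. The two values $j_I$ on level $1$ add up to at most $m$, again by (i). Hence there is a unique configuration $\mu_p$ with $\mu_p[I]=j_I$ for all $I$. Using (iii) as well, we have
\begin{equation}\label{eq:mu}
\begin{aligned}
\varphi_{I,j}(p)&>2 &&\text{if } j>\mu_p[I],\\
\varphi_{I,j}(p)&\le\tau &&\text{if } j<\mu_p[I],\text{ or if } j=\mu_p[I]\text{ and }I\notin\mu_p.
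\end{aligned}
\end{equation}

\subsection{Cuts.}
Assign pairwise distinct numbers $\theta_\nu\in[1,2]$ to the configurations $\nu$. Choose $\tau>0$ so that $m\tau$ is smaller than $1$ and than the distance between any two of these numbers. Only now choose $\varepsilon$, small enough for all of the above.

Call $\nu$ \defn{forbidden} if no face $\sigma$ of $X$ satisfies $\nu[I]\le\sigma[I]$ for all $I\in\nu$. Put
\[
\Phi_\nu=\sum_{I\in\nu}\varphi_{I,\nu[I]},
\]
where a repeated node contributes only once, and
\[
Q=\{p\in P:\ \Phi_\nu(p)\ge \theta_\nu\text{ for all forbidden }\nu\}.
\]
By the \defn{inequalities of $Q$} we mean these cuts together with the inequalities $p(t)\ge0$, $t\in T$. The cuts spare $X$:

\begin{lemma}\label{lem:spare}
For every face $\sigma$ of $X$ there is a point of $Q$ at which the tight inequalities are exactly $p(c_v)\ge0$, $v\in\sigma$.
\end{lemma}

\begin{proof}
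Take the multiple $p$ of $\prod_{v\in\sigma}(t-c_v)^2$ that lies in $P$. It has exactly $2\sigma[I]$ roots in $B_I^+$. If $\nu$ is forbidden, then $\sigma[I]<\nu[I]$ for some $I\in\nu$, and Lemma~\ref{lem:roots}(i) gives $\Phi_\nu(p)>2\ge\theta_\nu$.
\end{proof}

They spare little else:

\begin{lemma}\label{lem:few}
At most $n(2mL+1)^m$ configurations are of the form $\mu_p$ with $p\in Q$.
\end{lemma}

\begin{proof}
Let $\nu$ arise from $\mu_p$ by discarding the elements of level $1$ and replacing each of the others by its parent. Then $\nu[I]$ counts the elements of $\mu_p$ strictly below $I$. By \eqref{eq:mu}, $\Phi_\nu(p)\le m\tau<1$, so $\nu$ is not forbidden. Thus there is a nonempty face $\sigma$ with $\sigma[I]\ge1$ for all $I\in\nu$. Every element of $\mu_p$ is then a child of an ancestor of a vertex of $\sigma$. There are $n$ choices for $\sigma$, and at most $2mL$ such nodes for each.
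\end{proof}

It remains to see that one configuration accounts for boundedly many vertices.

\begin{lemma}\label{lem:tight}
For every configuration $\mu$ there is a set of $O(1)$ inequalities of $Q$ that includes all those that are tight at some $p\in Q$ with $\mu_p=\mu$.
\end{lemma}

\begin{proof}
We begin with the cuts. If $\Phi_\nu(p)=\theta_\nu$, then \eqref{eq:mu} forces $\nu[I]\le\mu[I]$ for all $I\in\nu$. Sort the forbidden $\nu$ with this last property into at most $2^m$ classes, according to the set
\[
\{I:\ I\in\nu,\ I\in\mu,\ \nu[I]=\mu[I]\}.
\]
By \eqref{eq:mu}, every term of $\Phi_\nu(p)$ indexed outside this set is at most $\tau$. So $|\Phi_\nu(p)-\Phi_{\nu'}(p)|\le m\tau$ for $\nu,\nu'$ in one class. If $\theta_\nu<\theta_{\nu'}$, it follows that
\[
\Phi_\nu(p)\ \ge\ \theta_{\nu'}-m\tau\ >\ \theta_\nu .
\]
In each class, only the member with the largest $\theta_\nu$ can therefore be tight.

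Suppose now that $p(t)=0$, where $t\in T_I$ and $I$ has level $\ell$. Levels $0$ and $1$ contain just $3(D+1)$ points, so let $\ell\ge2$ and let $J$ be the parent of $I$. The neighbors $t^-<t<t^+$ of $t$ in $T$ lie in $J$. Since $p(t^\pm)\ge0$, there are at least two roots of $p$ in $[t^-,t^+]$.

The intervals of level $\ell+1$ have their endpoints in $T$ and do not contain $t$. Hence $[t^-,t^+]$ avoids their interiors, and so it avoids the discs $B_K^+$ of level $\ell+2$. By Lemma~\ref{lem:roots}(i) and (ii),
\[
\mu[J]\ \ge\ 1+\sum_K\mu[K],
\]
where $K$ runs over the descendants of $J$ of level $\ell+2$, if there are any. Thus $\mu$ contains $J$, a child of $J$, or a grandchild of $J$. This puts $I$ within distance $3$ in the tree of an element of $\mu$, which leaves $O(1)$ choices for $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Relax all inequalities of $Q$ by small generic amounts. The result is a simple $D$-polytope $Q'$. Each of its vertices is determined by $D$ independent tight inequalities. If the perturbation is small enough, these were simultaneously tight at a point of $Q$. By Lemmata \ref{lem:few} and \ref{lem:tight}, $Q'$ has $O(nL^m)$ vertices.

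Let $\sigma$ be a face of $X$. The functionals $p\mapsto p(c_v)$, $v\in\sigma$, together with $\|\cdot\|_{[0,1]}$, are linearly independent. So the conclusion of Lemma~\ref{lem:spare} survives the perturbation. This means that the vertices of $X$ define distinct facets of $Q'$, and that the facets belonging to $\sigma$ meet. The polar of $Q'$ is thus a simplicial polytope with $O(n\log^{k+1}n)$ facets whose boundary contains $X$.

To make $X$ induced, we use the biased derived subdivision of \cite{AP24}: stellarly subdivide all boundary faces of positive dimension that are not in $X$, largest first. This preserves polytopality and multiplies the number of facets by at most $D!$.
\end{proof}

\subsection{Edge subdivisions \& pruning.}
For graphs we can save a logarithm, because the link of an edge in a $4$-polytope is a cycle, and cycles are easy to shorten.

\begin{lemma}\label{lem:arc}
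Let $e$ be an edge of a simplicial $4$-polytope, and let $\gamma$ be a path with $r\ge1$ edges and distinct endpoints in its link. Replacing the ball $e\ast\gamma$ by the cone over its boundary gives the boundary of a simplicial $4$-polytope again. This keeps all edges and increases the number of facets by $r+2$.
\end{lemma}

\begin{proof}
The outer normals of the facets around $e$ are, in cyclic order, the extreme rays of a pointed $3$-dimensional cone. So some vector $y$ has positive inner product with the $r$ normals belonging to $\gamma$, and negative inner product with the others. Move the midpoint of $e$ slightly in direction $y$. The new point is beyond the facets of $e\ast\gamma$ and beneath all other facets; add it and take the convex hull. The boundary of $e\ast\gamma$ has $2r+2$ triangles and contains all edges of $e\ast\gamma$.
\end{proof}

A \defn{tower} is a sequence of graphs $G_0,\dots,G_L$ without isolated vertices, in which every vertex of $G_{\ell+1}$ has a parent in $G_\ell$. We require that a vertex has at most two children, which are ordered, and that adjacent vertices have adjacent parents.

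\begin{lemma}\label{lem:tower}
For every tower there is a simplicial $4$-polytope with
\[
O\Bigl(|V(G_0)|^2+\sum_\ell|E(G_\ell)|\Bigr)
\]
facets that has pairwise disjoint edges $e_u$, $u\in V(G_L)$, such that $e_u\ast e_v$ is a facet whenever $uv\in E(G_L)$. Moreover, it has disjoint edge paths $\gamma_x$, $x\in V(G_0)$, such that $\gamma_x$ runs through the edges $e_u$ of the descendants $u$ of $x$ in lexicographic order.
\end{lemma}

\begin{proof}
We go up the tower, and call the current edges $e_u$ \defn{marked}. For $G_0$, take the cyclic $4$-polytope with $2|V(G_0)|+1$ vertices and mark the edges $\{2i-1,2i\}$. Any two of them span a facet, by Gale's evenness condition.

Suppose we have reached $G_\ell$, and that $s$ facets contain a marked edge. Subdivide each marked edge twice, and mark the first and the last of the three pieces for the children that exist. A facet contains at most two marked edges, so it falls into at most nine pieces. All facets required by $G_{\ell+1}$ are now present, and the links of the marked edges have total length at most $18s$.

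Next, we \defn{prune} the vertices $u$ of $G_{\ell+1}$, one after the other. The link of $e_u$ consists of the edges $e_v$ of the neighbors $v$, and of $\deg u$ paths between them. Apply Lemma~\ref{lem:arc} to each of these paths. No required facet is removed, and the link shrinks or grows to length $3\deg u$.

Pruning $u$ changes the link of another marked edge $e_v$ only if it removes the facet $e_u\ast e_v$. In that case it subdivides the edge $e_u$ of this link by a new vertex, which lies on no marked edge. This has two consequences. Before its turn, a link at most doubles in length, so the whole round adds $O(s)$ facets. After its turn, a link no longer changes, since all its edges are required or contain a new vertex. At the end of the round, at most $6|E(G_{\ell+1})|$ facets therefore contain a marked edge. Summing over the rounds gives the bound.

For $\gamma_x$, take the path into which the initial edge $e_x$ has been subdivided.
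\end{proof}

For a permutation $\pi\in S_r$, let $G_\pi$ be the graph formed by the \defn{long path} $a_1\dots a_r\,o\,b_1\dots b_r$ and the \defn{chords} $a_ib_{\pi(i)}$. It has size $5r+1$ and maximum degree at most $3$.

\begin{lemma}\label{lem:count}
If each $G_\pi$, $\pi\in S_r$, is a subcomplex of one of $t$ given $d$-spheres with at most $N$ facets, then $r!\le t\cdot2^{O(N)}$.
\end{lemma}

\begin{proof}
To recover $\pi$, it suffices to name the sphere, the vertex $a_1$, and which of the $O(N)$ edges are path edges and which are chords.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:graphs}]
Isolated vertices can be added at the end by stacking, so assume there are none. A proper coloring with the fewest colors has an edge between any two color classes, and hence uses $O(\sqrt n)$ colors. Label the vertices by distinct binary words of length $L=\lceil\log n\rceil$. Obtain $G_\ell$ by identifying vertices with the same color and the same first $\ell$ letters. This is a tower of graphs with at most $n$ edges each, and $G_L$ is the given graph. Apply Lemma~\ref{lem:tower}, pick one endpoint of each $e_u$, and make the graph induced as before.

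The converse follows from Lemmata \ref{lem:BZ} and \ref{lem:count} with $r=\lfloor(n-1)/5\rfloor$.
\end{proof}

\subsection{Boxes.}
Fix $d\ge3$. We now use triangulated spheres as switches in a network. Call $\{0\}\times[0,1]\times\{0\}^{d-2}$ and $\{1\}\times[0,1]\times\{0\}^{d-2}$ the left and the right edge of the cube $[0,1]^d$. A \defn{box} for $\pi\in S_r$ consists of
\begin{enumerate}
\item a PL triangulation of the cube in which all faces of the cube are subcomplexes;
\item vertices $a_1<\dots<a_r$ inside the left edge and $b_1<\dots<b_r$ inside the right edge;
\item disjoint edge paths, the \defn{wires}, from $a_i$ to $b_{\pi(i)}$, which meet the left and right edges only at their ends.
\end{enumerate}
Let $w(\pi)$ be the least number of facets of a box for $\pi$. We write $\pi\oplus\pi'$ for the permutation that acts by $\pi$ and $\pi'$ on two consecutive blocks.

\begin{lemma}\label{lem:compose}
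Both $w(\pi_1\cdots\pi_s)$ and $w(\pi_1\oplus\dots\oplus\pi_s)$ are $O\bigl(\sum_i w(\pi_i)\bigr)$, with a constant independent of $s$.
\end{lemma}

\begin{proof}
Let $\Sigma_r$ be the cell complex obtained from the boundary of the cube by inserting the vertices $a_i$ and $b_i$. Attach a collar $\Sigma_r\times[0,1]$ to a given box, and give its outer end the derived subdivision. Keep the prisms over the vertices of $\Sigma_r$ as edges, and use them to prolong the wires. Triangulate the other prisms as cones over their boundaries, in order of increasing dimension. A cell of $\Sigma_r$ lies in boundedly many others, so the number of facets grows by a bounded factor.

The boundary of the box is now standard, and all facets of the cube are induced subcomplexes. Such boxes can be glued in a row: along the first coordinate for a product, and along the second for a sum.
\end{proof}

A \defn{routing} of a graph in a complex sends vertices to vertices, and edges to walks between the images of their ends. Its \defn{congestion} is the largest total number of visits to one vertex.

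\begin{lemma}\label{lem:route}
If $G_\pi$ has a routing of congestion at most $q$ in a PL $d$-sphere $S$ with $N$ facets, then $w(\pi)\le C_{d,q}N$.
\end{lemma}

\begin{proof}
We first move the routing to the dual graph. Choose a facet containing each vertex and each edge of $S$. Replace a step $xy$ by a simple dual path in the star of $x$, from the facet of $x$ to that of $xy$, followed by one in the star of $y$ to the facet of $y$. A facet lies in $d+1$ vertex stars, so the congestion stays bounded in terms of $d$ and $q$.

Now embed $[0,1]^d$ in $S$ as a tube that follows the long path, with the second coordinate running along it. Embed an arc along each chord $a_ib_{\pi(i)}$, outside the tube, starting on its left edge where the long path passes $a_i$ and ending on its right edge where the long path passes $b_{\pi(i)}$.

This can be done facet by facet, with finitely many local models. Order the vertices of $S$, and use this order to place a fixed collection of sufficiently many disjoint $(d-1)$-cubes, the windows, in the interior of each ridge. Each crossing of the ridge gets its own window. In a facet, a visit of the long path becomes a PL prism over $[0,1]^{d-1}$, whose ends are mapped affinely onto the relevant windows; the two ends of the whole tube lie in interiors of facets. A visit of a chord becomes a PL arc, whose ends are centers of windows or points on the prescribed edges of the prisms. Since $d\ge3$, general position lets us keep all these pieces disjoint, apart from the prescribed contacts. The parametrizations of consecutive prisms differ by a symmetry of $[0,1]^{d-1}$, and we match them up along the tube before attaching the arcs. The number of situations that can occur in a facet is bounded in terms of $d$ and $q$. We fix one model for each.

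Choose a finite hyperplane arrangement in the standard $d$-simplex, invariant under permuting its vertices, in which all pieces of all models, and their faces, are unions of cells. Cut every facet of $S$ by this arrangement and take the derived subdivision. By symmetry, this is consistent across ridges. We obtain a subdivision of $S$ with at most $C_{d,q}N$ facets in which the faces of the tube and the arcs are subcomplexes. By Newman's theorem \cite[Chapter 3]{RS72}, the closed complement of the tube is a PL ball. The identification of its boundary with that of $[0,1]^d$ extends by coning, and turns it into a box for $\pi$.
\end{proof}

The lemma also applies to spheres of smaller dimension, by suspending them. Some permutations are now seen to be cheap. A \defn{shuffle} is a permutation that converts the row-by-row order of a rectangular array to the column-by-column order.

\begin{lemma}\label{lem:cheap}
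A shuffle in $S_r$ has $w=O(r)$. If $\lambda\in S_m$ and $c$ is a power of two, then the sum $\lambda^{\oplus c}$ of $c$ copies of $\lambda$ has $w=O(cm+m^2)$.
\end{lemma}

\begin{proof}
For a shuffle, extend the grid graph of the array to a $2$-sphere with $O(r)$ triangles. Place the $a_i$ row by row and the $b_i$ column by column, so that the chords are constant walks. Let the long path run forth and back along each row, return to the first corner along the boundary, and do the same with the columns. The congestion is bounded, and Lemma~\ref{lem:route} applies.

For $\lambda^{\oplus c}$, apply Lemma~\ref{lem:tower} to the tower in which $G_\ell$ consists of $2^\ell$ disjoint copies of $G_\lambda$, for $\ell\le\log c$. We get a $3$-sphere with $O(cm+m^2)$ facets that contains $c$ disjoint copies of $G_\lambda$. The copies of a vertex $x$ lie in order on the path $\gamma_x$. To route $G_{\lambda^{\oplus c}}$, we only need to connect the pieces of its long path. From $a_m$ in one copy, walk back to $a_1$ and follow $\gamma_{a_1}$ to the next copy. Do the same for the $b_i$, and use $\gamma_o$ to return from the last copy to the first. Again the congestion is bounded.
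\end{proof}

Many spheres give many more cheap permutations:

\begin{lemma}\label{lem:extract}
For $m\ge(d+1)M$ there is a set $A\subseteq S_m$ with $|A|\ge t_d(M)\,2^{-O(M)}$ such that $w(\alpha)=O(m)$ for all $\alpha\in A$.
\end{lemma}

\begin{proof}
Let $S$ be a PL $d$-sphere with at most $M$ facets. Choose a rooted spanning tree of its dual graph, and orient the $r\le m$ remaining dual edges. Number the facets along a depth-first traversal of the tree, and label the vertices of each facet by $0,\dots,d$. This orders the ends of the dual edges, first by facet and then by the label of the opposite vertex. List the tails of the oriented edges in this order as $a_1,\dots,a_r$, and the heads as $b_1,\dots,b_r$. The edges define a permutation $\pi\in S_r$.

The sphere is determined by $\pi$ and $O(M)$ further bits. Indeed, record the ordered rooted tree. For each ridge of each facet, record whether it is a tail, is a head, leads to the parent, or leads to a child, and to which one. Record also how the labels on its two sides correspond.

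We can route $G_\pi$ in the dual graph with bounded congestion, sending the long path twice around the tree. The derived subdivision of $S$ contains a subdivision of this graph, so $w(\pi)=O(M)$ by Lemma~\ref{lem:route}. Add $m-r$ fixed points using Lemma~\ref{lem:compose}, and let $A$ be the set of all permutations so obtained.
\end{proof}

Finally, wires have to be turned into single edges. We do this in a way that keeps control of the size.

\begin{lemma}\label{lem:contract}
If $r\ge 2n$, then $F_d(n)=O\bigl(n+\max_{\pi\in S_r}w(\pi)\bigr)$.
\end{lemma}

\begin{proof}
Let $G$ have size at most $n$; as before, we may ignore isolated vertices. Number its half-edges so that those at any one vertex are consecutive. Let $\pi\in S_r$ send the two halves of the $j$-th edge to $2j-1$ and $2j$. Take a smallest box for $\pi$ and cone off its boundary.

In the resulting sphere, the half-edges at a vertex $v$ span a segment $Y_v$ of the left edge. For each edge $uv$ of $G$, two wires and a segment of the right edge form a path from $Y_u$ to $Y_v$. The interiors of these paths avoid each other and all the $Y_v$. Take the derived subdivision, and extend the $Y_v$ along the paths. This gives disjoint trees $Y_v$, each an induced subcomplex, such that an edge joins $Y_u$ to $Y_v$ whenever $uv\in E(G)$.

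In a second derived subdivision, let $U_v$ be the union of the stars of the old vertices of $Y_v$. It is a regular neighborhood of a tree, and hence a PL ball. These balls have disjoint interiors, and for $uv\in E(G)$ the balls $U_u$ and $U_v$ share a ridge $\rho$. Replace each $U_v$ by the cone over its boundary, with apex $v$. Then, for each edge $uv$ of $G$, perform the bistellar flip that replaces $(u\ast\rho)\cup(v\ast\rho)$ by $uv\ast\partial\rho$. These flips involve distinct facets and create distinct new edges. The outcome is a PL sphere of the stated size that contains $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:gromov}]
By Theorem~\ref{t:graphs} and suspension, $N=F_d(n)$ is $O(n\log n)$. In particular $N\le n^2$ for large $n$. Lemma~\ref{lem:count} with $r=\lfloor(n-1)/5\rfloor$ gives $\log r!\le Nh_d(n^2)+O(N)$, which is the first inequality.

For the second, put $h=h_d(\sqrt n)$. As $F_d(n)=O(n\log n)$, we may assume that $h$ exceeds a large constant. Choose $M\le\sqrt n$ with $t_d(M)=2^{hM}$. Let $m$ and $r$ be the least powers of two with $m\ge(d+1)M$ and $r\ge\max(2n,m)$. Then $m^2=O(n)$ and $r=\Theta(n)$. The set $A$ of Lemma~\ref{lem:extract} has $\log|A|\ge hM/2$.

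At least half of the elements of $A$ have the same sign. Translate them into the alternating group and apply Lemma~\ref{lem:LNS}. We get a positive integer
\[
s=O\Bigl(\frac{m\log m}{hM}\Bigr)=O\Bigl(\frac{\log m}{h}\Bigr)
\]
and \emph{fixed} permutations $\lambda_0,\dots,\lambda_s$ such that every element of $S_m$ has the form
\[
\eta\,\lambda_0\alpha_1\lambda_1\cdots\alpha_s\lambda_s,\qquad \alpha_i\in A,\quad \eta\in\{\mathrm{id},(1\,2)\}.
\]
Apply this to each summand of a sum of $r/m$ elements of $S_m$. The sum becomes a product of $2s+2$ permutations, and we claim that each has $w=O(n)$. For the sums of the $\eta$ and of the $\alpha_i$, this is Lemma~\ref{lem:compose}. About the $\lambda_i$ we know nothing, but they are the same in all summands, so Lemma~\ref{lem:cheap} applies.

We pass to all of $S_r$ with a Clos--Bene\v{s} network \cite{Ben65}. By K\H{o}nig's edge coloring theorem, a permutation of a finite product $Y\times Z$ is a composition of three permutations, which change only the $Y$-, the $Z$- and the $Y$-coordinate, respectively. Write the $r$ positions as binary words, and split the digits into $g=\lceil\log r/\log m\rceil$ groups of at most $\log m$ consecutive digits. By induction, every $\pi\in S_r$ is a product of $2g-1$ permutations, each of which changes the digits of one group only. A cyclic shift of the digits is a shuffle, and so is its inverse. A suitable shift conjugates such a factor to a sum of $r/m$ elements of $S_m$.

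Altogether, $\pi$ is a product of $O(gs)=O((\log n)/h)$ permutations with $w=O(n)$. Lemmata \ref{lem:compose} and \ref{lem:contract} give $F_d(n)=O((n\log n)/h)$.
\end{proof}

\end{document}
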